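# Quasinormal Modes, Tails and the Cauchy Horizon of the Extremal BTZ Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the evolution of scalar and fermionic perturbations of the extremal Bañados–Teitelboim–Zanelli (BTZ) black hole for arbitrary smooth, compactly supported data. No symmetry is assumed, and the data may cross the horizon. We prove a late-time law, uniform from the horizon to infinity, which gives the sharp rates of decay and of the Aretakis instability. We also prove that every such perturbation is infinitely differentiable across the Cauchy horizon. For data outside the horizon, each angular mode is, after a finite time, exactly a tail integral plus an absolutely convergent series of quasinormal modes. When the conformal weight is not an integer, the quasinormal frequencies and amplitudes can be recovered from the tail.

## I. Introduction

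An extremal black hole has zero surface gravity, and this changes its response to perturbations. Without redshift at the event horizon, high transverse derivatives of a field grow there with time [1]. Without exponential blueshift, fields are also more regular at the Cauchy horizon. For the extremal Reissner–Nordström solution the late-time asymptotics are known [2], and extensions of finite regularity across the Cauchy horizon have been constructed [3].

For the extremal BTZ black hole [4] the picture is incomplete. Using the exact solutions of Refs. [5], Crisóstomo, Lepe and Saavedra [6] concluded that scalar and Dirac fields have no quasinormal modes (QNMs) and that the hole is non-dissipative. The absence of QNMs was also argued in Ref. [7]. In contrast, Refs. [8, 9] found a tower of damped mode solutions, without proving an expansion of the evolving field in them.

The closest work to ours is that of Gralla, Ravishankar and Zimmerman [10], who built the scalar retarded Green function by the method of images. For a field of weight $\Delta$ they found decay with exponent $\Delta$ outside the horizon and $\Delta/2$ on it. For the full field their evidence is numerical and heuristic, and it concerns non-integer $\Delta$ and data away from the horizon. They left the case of data reaching the horizon open. Inside the *non-extremal* hole, Dias, Reall and Santos [11] showed that the scalar field is $C^k$ at the Cauchy horizon when $k<\Delta r_-/(r_+-r_-)$.

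In this paper we solve the extremal problem for every $\Delta>0$, with the following results.

1. The scalar field is $C^\infty$ across the Cauchy horizon.
2. It obeys the uniform late-time law (14). This proves the rates of Ref. [10], extends them to integer $\Delta$ and to data crossing the horizon, and shows that they are generically attained.
3. For exterior data, each angular mode has the exact convergent expansion (20), in which every QNM is generically present. For non-integer $\Delta$, the QNMs are the poles of the Borel transform of the tail.
4. The corresponding statements hold for the Dirac field of any mass $m\neq1/2$.

We first write down the field equations and the geometry. Section II treats scalar perturbations, Section III treats fermionic ones, and Section IV contains concluding remarks.

### A. Field Equations in the Extremal BTZ Spacetime

***The extremal metric.*** We set the AdS radius to one, denote the horizon radius by $r_0$, and put $u=t+\phi$, $v=t-\phi$ and $\xi=(r^2-r_0^2)/2r_0$. The metric is

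$$
\mathrm ds^2=r_0^2\,\mathrm dv^2-2r_0\xi\,\mathrm du\,\mathrm dv+\frac{\mathrm d\xi^2}{4\xi^2}
=\mathrm d\theta^2+2\xi\,\mathrm dU\,\mathrm d\theta+\mathrm dU\,\mathrm d\xi , \tag{1}
$$

where $U=u-1/(2\xi)$ and $\theta=-r_0v-\frac12\log\xi$ are regular on the future event horizon $\xi=0$. It equals $-\det \mathrm dg$ for

$$
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}(1+U\xi)e^{\theta}&Ue^{-\theta}\\ \xi e^{\theta}&e^{-\theta}\end{pmatrix}\in SL(2,\mathbb R). \tag{2}
$$

The universal cover of this group is AdS$_3$. The identification $\phi\sim\phi+2\pi$ acts as [4]

$$
\gamma g=\begin{pmatrix}1&2\pi\\0&1\end{pmatrix}g\begin{pmatrix}e^{\lambda}&0\\0&e^{-\lambda}\end{pmatrix},\qquad \lambda=2\pi r_0 . \tag{3}
$$

We use two charts.

- Chart I is (2), where $d>0$. It is a Poincaré patch, with $z=1/d$, $W=-c/d$ and $\mathrm ds^2=(\mathrm dz^2-\mathrm dU\,\mathrm dW)/z^2$. The exterior is $c>0$, the event horizon is $c=0$, and the interior lies in $c<0$.
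- Chart II is the adjacent region $c<0$, with coordinates $V=a/c=U+1/\xi$, $\log|c|$ and $\xi=cd$. It contains the interior and the Cauchy horizon $d=0$.

The functions

$$
T_+=U-\theta/r_0,\qquad T_-=V-(\log|c|)/r_0
$$

are invariant under $\gamma$. If $r_*$ is the tortoise coordinate, $T_\pm-2(t\pm r_*)$ is bounded for bounded $r\ge0$.

***The equations.*** We write the squared scalar mass as $\Delta(\Delta-2)$ with $\Delta=2h>0$, and study

$$
P\psi\equiv[\Box-\Delta(\Delta-2)]\psi=f,\qquad \psi\circ\gamma=\chi\psi,\qquad \chi=\pm e^{\varepsilon\lambda},\quad|\varepsilon|<\Delta . \tag{4}
$$

An ordinary scalar has $\chi=1$. We keep $\chi$ general because the Dirac equation will reduce to the cases $\varepsilon=\pm1$.

At infinity we require $\xi^h\psi$ to be smooth in $(u,v,1/\xi)$ up to $1/\xi=0$. This is the Dirichlet condition for $\Delta\ge1$ and the Neumann condition for $\Delta<1$.

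The source $f$ is smooth and has the same periodicity as $\psi$. Its support is compact modulo $\gamma$, lies in the part $r>0$ of chart I, and may cross the horizon. We study the retarded solution, which vanishes at early advanced time $t+r_*$. By the usual energy argument it is unique in the exterior, on the horizon, and in an interior layer $t-r_*<\text{const}$ thin enough to receive no signal from $r=0$ after the initial advanced time.

This setting includes the Cauchy problem with smooth, compactly supported data on a spacelike surface crossing the horizon. One multiplies the solution by a function that rises from 0 to 1 across a thin slab, and applies $P$ to obtain $f$.

Below, $C$ denotes constants that may depend on $f$, on the parameters and on the number of derivatives taken. The symbol $(x)_j$ is the rising factorial.

## II. Scalar Perturbations

***The solution in AdS$_3$.*** A partition of unity in $\theta$ gives $f=\sum_{k\in\mathbb Z}\chi^{-k}f_0\circ\gamma^k$, with $f_0$ compactly supported in chart I. Let $\Phi$ be the retarded solution of $P\Phi=f_0$ in global AdS$_3$. We extend it as a homogeneous function of degree $-\Delta$ to the universal cover $\mathcal C$ of the cone $\{\det g\ge0,\ g\ne0\}$. Explicitly,

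$$
g=\varrho\begin{pmatrix}\cos\tau+y_1&y_2+\sin\tau\\ y_2-\sin\tau&\cos\tau-y_1\end{pmatrix},\qquad \Phi=\varrho^{-\Delta}Z(\tau,y),
$$

with $\tau\in\mathbb R$ and $|y|\le1$. On $\det g=1$ one has

$$
P\Phi=-\varrho^{-\Delta-2}(\partial_\tau^2+\mathcal L)Z,\qquad \mathcal L=(y\cdot\nabla+\Delta)^2-\nabla^2 .
$$

The operator $\mathcal L$ is symmetric on the unit disc with weight $(1-|y|^2)^{\Delta-1}$. Its eigenfunctions are the orthogonal polynomials for this weight, with eigenvalue $(N+\Delta)^2$ in degree $N$ [12].

The expansion coefficients of the smooth source decrease faster than any power of $N$. By Markov's inequality, each derivative of a normalized polynomial is bounded on the closed disc by a power of $N$. Duhamel's formula, applied term by term, therefore shows that $Z$ and all its derivatives are bounded for $\tau\in\mathbb R$, $|y|\le1$. Equivalently, derivatives with respect to the matrix entries satisfy

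$$
|\partial^j\Phi(g)|\le C|g|^{-\Delta-j}\qquad\text{on }\mathcal C . \tag{5}
$$

The energy flux through $|y|=1$ carries the factor $(1-|y|^2)^\Delta$ and vanishes. Hence $\Phi$ is supported in the causal future of $\operatorname{supp}f_0$. To test causality we use

$$
S(g,g')=ad'+da'-bc'-cb'=2+\frac{(z-z')^2-(U-U')(W-W')}{zz'}, \tag{6}
$$

where the second form holds in chart I. The points spacelike to $g'$ form a connected component of $\{S>2\}$. Within chart I they are exactly the points with $S>2$.

***The image sum.*** As in Ref. [10], we sum over images. The plain sum is not correct in the interior, because distant images reach it through the region $r^2<0$ of closed timelike curves. We remove them with a cutoff.

Choose $V_0$ such that $V_0+U'\ge1$ for all $g'\in\operatorname{supp}f_0$. Let $\eta$ be a smooth step function of the lifted polar angle of the column $(a,c)$, such that

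- $\eta=1$ in the exterior, on the event horizon, and for $c<0$, $V\le-V_0-1$;
- $\eta=0$ for $c<0$, $V\ge-V_0$.

Define

$$
\psi^\sharp=\sum_{k\in\mathbb Z}\chi^{-k}\,(\eta\Phi)\circ\gamma^k . \tag{7}
$$

The columns of $\gamma^kg$ are $e^{k\lambda}(a+2\pi kc,\,c)$ and $e^{-k\lambda}(b+2\pi kd,\,d)$. On a compact subset of $\mathcal C$ where neither column of $g$ vanishes, it follows that

$$
|\gamma^kg|\ge \frac{e^{|k|\lambda}}{C(1+|k|)} .
$$

A derivative of $\Phi\circ\gamma^k$ costs at most $C(1+|k|)e^{|k|\lambda}$ by the chain rule, and gains $|\gamma^kg|^{-1}$ by (5). A derivative of $\eta\circ\gamma^k$ costs at most $C(1+|k|)^2$. Any fixed derivative of the $k$-th term is thus bounded by

$$
C(1+|k|)^{C}e^{-(\Delta-|\varepsilon|)\lambda|k|}. \tag{8}
$$

So $\psi^\sharp$ is smooth on $\mathcal C$ wherever both columns are non-zero. This set contains all of AdS$_3$ and the conformal boundary of the exterior. In particular, $\psi^\sharp$ obeys the condition at infinity, and $\psi^\sharp\circ\gamma=\chi\psi^\sharp$.

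We now show in two steps that $\psi^\sharp$ is the retarded solution.

*The equation.* We have $P(\eta\Phi)=f_0-(1-\eta)f_0+[P,\eta]\Phi$. The commutator is supported in the strip $-V_0-1\le V\le-V_0$ of chart II. In this strip, for $|\xi|\le1$ and $g'\in\operatorname{supp}f_0$,

$$
S=d'|c|(U'-V)+\frac{\xi a'-(V\xi-1)c'}{c}\ \ge\ d'|c|-\frac{C}{|c|}.
$$

Thus $S>2$ on the part where $|c|$ is large. That part is connected and meets chart I, so it is spacelike to the source and $\Phi$ vanishes on it. Consequently, for $|\xi|\le 1$, $T_-$ is bounded below on the support of the commutator. By compactness it is also bounded below on the support of $(1-\eta)f_0$. Since $T_-$ is invariant,

$$
P\psi^\sharp=f\quad\text{for }c\ge0\text{ in chart I, and for }|\xi|\le1,\ T_-<-C\text{ in chart II.} \tag{9}
$$

*Vanishing at early times.* In chart I, $W$ does not decrease along future causal curves. A causal curve from the source to a point with $c\ge0$ therefore stays in $c\ge0$, where $t+r_*$ does not decrease. So in this region every term of (7) vanishes at advanced times earlier than the source.

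Next let $g$ be an interior point with $\eta\Phi(g)\neq0$. Then $V\le-V_0$, and some $g'\in\operatorname{supp}f_0$ has $U\ge U'$ and $S\le2$. The quantity

$$
Y=1+(U-U')\xi=|\xi|(U'-V)
$$

is at least $|\xi|$. Hence $1=Y+(U-U')|\xi|\le Y(1+U-U')$, and

$$
2\ge S=d'Ye^{\theta}+(a'-Uc')e^{-\theta}\ge\frac{d'e^\theta}{1+U-U'}-C(1+|U|)e^{-\theta}.
$$

This forces $e^\theta\le C(1+|U|)$. Since $U$ is bounded below, so is $T_+=U-\theta/r_0$. By invariance of $T_+$, every term of (7) vanishes at early advanced time in the interior too.

Uniqueness now gives $\psi=\psi^\sharp$ in the exterior, on the horizon and in a layer $T_-<-C$. By (8) and (9), $\psi^\sharp$ is a smooth solution on both sides of the part of the Cauchy horizon that bounds this layer. Any later part bounding the domain of dependence is reached by a characteristic problem with smooth data on a compact region, which preserves smoothness. We have proved the following.

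**Result 1.** *For every $\Delta>0$ and every source as in Section I A, $\psi$ extends across the Cauchy horizon as a $C^\infty$ solution.*

***Late times.*** Where $a,b>0$, introduce

$$
w=\frac12\log\frac ab=\theta+\frac12\log\frac{1+U\xi}{U},\qquad \alpha=\frac ca=\frac{\xi}{1+U\xi},\qquad\beta=\frac db=\frac1U . \tag{10}
$$

The event horizon is $\alpha=0$, the Cauchy horizon is $\beta=0$, and the conformal boundary is $\alpha=\beta$. They meet at future timelike infinity, $\alpha=\beta=0$. Since $ab(\beta-\alpha)=1$, homogeneity turns (7) into

$$
\psi=(\beta-\alpha)^h\,\Pi(w,\alpha,\beta),\qquad 
\Pi=\sum_k\chi^{-k}(\eta\Phi)\!\left(Q_k\begin{pmatrix}e^{w_k}&0\\0&e^{-w_k}\end{pmatrix}\right), \tag{11}
$$

where

$$
w_k=w+k\lambda,\qquad Q_k=\begin{pmatrix}1+2\pi k\alpha&1+2\pi k\beta\\ \alpha&\beta\end{pmatrix}.
$$

By (8), $\Pi$ is smooth on the closed region $\beta\ge\alpha$, including timelike infinity.

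Along the horizon $w\to-\infty$, so we need bounds that are uniform in $w$. Let $1/\nu_k$ be the minimum of 1 and the lengths of the two columns of $Q_k$. Then $\nu_k\le C(1+|k|)$, and the argument of $\Phi$ in (11) has norm at least $e^{|w_k|}/\nu_k$. By (5), a $w$ derivative costs a constant, and an $\alpha$ or $\beta$ derivative costs at most $C(1+|k|)\nu_k$.

Suppose that $(1+|w|)(|\alpha|+|\beta|)\le\lambda/8\pi$. If $2\pi|k|(|\alpha|+|\beta|)\le\frac12$, then $\nu_k\le2$. Otherwise $|k|\lambda\ge2(1+|w|)$, so $|w_k|\ge|k|\lambda/2$. In both cases $\nu_k\le C(1+|w_k|)$. We also have

$$
1+|k|\le C(1+|w|)(1+|w_k|),\qquad |\chi|^{-k}=e^{\varepsilon w}e^{-\varepsilon w_k}.
$$

The sum $\sum_k(1+|w_k|)^Ce^{-(\Delta-|\varepsilon|)|w_k|}$ is bounded independently of $w$. Therefore

$$
|\partial_w^i\partial_\alpha^j\partial_\beta^l\Pi|\le C(1+|w|)^{j+l}e^{\varepsilon w}. \tag{12}
$$

Taylor's theorem in $(\alpha,\beta)$ now gives a late-time expansion to all orders. Its leading coefficient $p(w)=\Pi(w,0,0)$ satisfies $p(w+\lambda)=\chi p(w)$, so

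$$
p(w)=\sum_np_ne^{2\kappa_nw},\qquad\kappa_n=\frac\varepsilon2+\frac{in}{2r_0}. \tag{13}
$$

Here $n\in\mathbb Z$ if $\chi>0$, and $n\in\mathbb Z+\frac12$ if $\chi<0$.

Every point with $\xi\ge0$ has a representative with $|\theta+\frac12\log(1+\xi)|\le\lambda$. For this representative $U=2(t+r_*)+O(1)$. For large $U$ we also have $|w|\le C\log U$ and $0\le\alpha\le\beta=1/U$, so (12) applies. We differentiate (11) at fixed $(U,\theta)$, using

$$
\beta-\alpha=\frac1{U(1+U\xi)},\qquad 
\partial_\xi=\frac{U}{1+U\xi}\left(\frac12\partial_w+\frac{1}{U(1+U\xi)}\,\partial_\alpha\right).
$$

By (12), each term containing $\partial_\alpha\Pi$ is smaller by a factor $O(\log U/U)$. So is the error made in setting $\alpha=\beta=0$ in $\Pi$. This gives our second result.

**Result 2.** *For every $j\ge0$, as $U\to\infty$ and uniformly in $\xi\ge0$,*

$$
\partial_\xi^j\psi=\frac{U^{j-h}}{(1+U\xi)^{h+j}}\left[q_j(w)+O\!\left(e^{\varepsilon w}\frac{\log U}{U}\right)\right],\qquad 
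q_j(w)=(-1)^j\sum_n(h-\kappa_n)_j\,p_ne^{2\kappa_nw}. \tag{14}
$$

At fixed $r>r_0$ and bounded $v$, the variable $w$ is bounded and tends to $-r_0v$. Hence

$$
\psi=(2t)^{-\Delta}\xi^{-h}p(-r_0v)+O(t^{-\Delta-1}). \tag{15}
$$

On the horizon $w=\theta-\frac12\log U$, so the profile repeats periodically in $\log U$. Because $\operatorname{Re}(h-\kappa_n)>0$, the factor $(h-\kappa_n)_j$ never vanishes. If $p\not\equiv0$, it follows that for *every* $j$ and all large $U$,

$$
C^{-1}U^{j-(\Delta+\varepsilon)/2}\le\max_{|\theta|\le\lambda}\big|\partial_\xi^j\psi\big|_{\xi=0}\le CU^{j-(\Delta+\varepsilon)/2}. \tag{16}
$$

At the end of this section we show that $p\not\equiv0$ generically.

***Quasinormal modes.*** Now let $f$ be supported outside the horizon. We use Leaver's decomposition into poles and a cut [13], and prove that it converges. Expand $\psi=\sum_ne^{-2r_0\kappa_nv}\psi_n(t,\xi)$, set $\hat\psi(s,\xi)=2\int e^{-2st}\psi_n\,\mathrm dt$, and do the same for $f$. In the convention $e^{-i\omega t+in\phi}$, the frequency is $\omega=n+2is$. Since

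$$
\Box=4\partial_\xi\xi^2\partial_\xi-\xi^{-2}\partial_u^2-\frac{2}{r_0\xi}\partial_u\partial_v ,
$$

the radial equation is

$$
\left[4\partial_\xi\xi^2\partial_\xi-\frac{s^2}{\xi^2}+\frac{4s\kappa}{\xi}-4h(h-1)\right]\hat\psi=\hat f,\qquad\kappa=\kappa_n-\frac{s}{2r_0}.
$$

This is Whittaker's equation in the variable $s/\xi$. By (11), $\hat\psi$ inherits the condition at infinity. That condition selects $M_{\kappa,h-1/2}(s/\xi)=s^hR_s(\xi)$, where

$$
R_s(\xi)=\xi^{-h}e^{-s/2\xi}\,{}_1F_1(h-\kappa;\Delta;s/\xi).
$$

By (14), $|\psi_n|\le C\xi^{-\varepsilon/2}$ for $\xi\le1$, uniformly in $t$. For $s>0$ this excludes solutions that grow like $e^{s/2\xi}$, and selects $W_{\kappa,h-1/2}(s/\xi)$ near the horizon. The Wronskian of $W$ and $M$ is $\Gamma(\Delta)/\Gamma(h-\kappa)$ [14], so

$$
\hat\psi=-\frac{\Gamma(h-\kappa)}{4s\,\Gamma(\Delta)}\int M_{\kappa,h-1/2}(s/\xi_>)\,W_{\kappa,h-1/2}(s/\xi_<)\,\hat f(s,\xi')\,\mathrm d\xi' . \tag{17}
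$$

Here $\xi_>$ and $\xi_<$ are the larger and smaller of $\xi$ and $\xi'$, and $\hat f$ is entire of exponential type.

Formula (17) continues to the plane cut along the negative axis. Its only poles are at $\kappa=h+j$ with $j=0,1,2,\dots$, that is,

$$
s_j=in-r_0(\Delta-\varepsilon+2j),\qquad\omega_j=-n-2ir_0(\Delta-\varepsilon+2j). \tag{18}
$$

For $\varepsilon=0$ this is the known type of tower [8, 9]. In ingoing coordinates the modes are

$$
e^{s_jU+2(h+j)\theta}\,\xi^j\,{}_1F_1(-j;\Delta;s_j/\xi).
$$

They are polynomials in $\xi$, hence regular on the future horizon. For $n=0$ the $s_j$ lie on the negative axis. In that case we displace the cut, and the contour in (20) with it, slightly to one side of them.

For non-integer $\Delta$, the connection formula

$$
W_{\kappa,h-1/2}=\frac{\Gamma(1-\Delta)}{\Gamma(1-h-\kappa)}M_{\kappa,h-1/2}+\frac{\Gamma(\Delta-1)}{\Gamma(h-\kappa)}M_{\kappa,1/2-h}
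$$

gives $\hat\psi=\Gamma(1-\Delta)s^{\Delta-1}B(s)+E(s)$. The function $E$ is entire, and

$$
B(s)=-\frac{\Gamma(h-\kappa)}{4\Gamma(\Delta)\Gamma(1-h-\kappa)}R_s(\xi)I(s),\qquad I(s)=\int R_s(\xi')\hat f(s,\xi')\,\mathrm d\xi'. \tag{19}
$$

At $s=-\sigma$, the value of $\hat\psi$ below the cut minus its value above is therefore $2\pi i\,\sigma^{\Delta-1}B(-\sigma)/\Gamma(\Delta)$. The residue of $\hat\psi$ at $s_j$ is $A_jR_{s_j}(\xi)$, with

$$
A_j=-\frac{r_0(\Delta)_j}{2\,j!\,\Gamma(\Delta)}\,s_j^{\Delta-1}I(s_j).
$$

The kernel in (17) is analytic in $\Delta$, so the jump and residue formulas also hold for integer $\Delta$.

To close the inversion contour we need a bound at large $s$. Keep $\xi$ in a compact subinterval of $(0,\infty)$. From $(|x|)_k/k!\le2^{|x|+k}$ we obtain

$$
|{}_1F_1(x;y;\zeta)|\le C\,2^{|x|}e^{3|\zeta|}
$$

for $y$ in a compact set avoiding $0,-1,-2,\dots$. By the Stirling and reflection formulas, the ratio of gamma functions in (19) is polynomially bounded at a fixed distance from the poles. At such points, with $|s|\ge1$, it follows that

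$$
|\hat\psi|\le Ce^{C|s|}.
$$

For integer $\Delta$ the same bound follows from the maximum principle. Indeed, $M_{\kappa,h'-1/2}W_{\kappa,h'-1/2}/\Gamma(2h')$ is entire in $h'$, and the connection formula applies on the circle $|h'-h|=1/8$. In both cases we also have $s\hat\psi\to0$ as $s\to0$.

On $\operatorname{Re}s=1$ we have $\hat\psi=O(|s|^{-2})$, because the time derivatives of $\psi$ are again retarded solutions and hence bounded. For $C'$ large, $s^2e^{C's}\hat\psi$ is thus bounded on the edges of the two quadrants $\operatorname{Re}s\le1$, $\pm\operatorname{Im}s\ge|n|+1$. It has exponential type, so the Phragmén–Lindelöf theorem bounds it inside them. Between the quadrants we use the exponential bound directly.

Consequently, on distant vertical lines midway between consecutive poles,

$$
|\hat\psi|\le C|s|^{-2}e^{C'|\operatorname{Re}s|}.
$$

For $2t>C'$ we may then move the contour in $\psi_n=\frac1{2\pi i}\int e^{2st}\hat\psi\,\mathrm ds$ to $\operatorname{Re}s=-\infty$. The residues obey $|A_jR_{s_j}|\le Ce^{Cj}$, so their series converges absolutely for large $t$.

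**Result 3.** *Let $f$ be supported outside the horizon. For each $n$ and each compact interval of $\xi>0$, there is a time after which*

$$
\psi_n(t,\xi)=\frac1{\Gamma(\Delta)}\int_0^\infty\sigma^{\Delta-1}B(-\sigma)e^{-2\sigma t}\,\mathrm d\sigma+\sum_{j=0}^\infty A_jR_{s_j}(\xi)e^{2s_jt}. \tag{20}
$$

*The integral and the series both converge absolutely.*

Write $B(s)=\sum_lB_ls^l$. Watson's lemma gives the tail expansion

$$
\psi_n\sim\sum_{l\ge0}(-1)^l(\Delta)_lB_l\,(2t)^{-\Delta-l}, \tag{21}
$$

so $B$ is the Borel transform of the tail. There are two cases.

*Non-integer $\Delta$.* The function $B$ is meromorphic, and

$$
A_jR_{s_j}(\xi)=\Gamma(1-\Delta)\,s_j^{\Delta-1}\operatorname*{Res}_{s=s_j}B .
$$

The coefficients of (21) determine $B$, and hence every excited QNM together with its amplitude. If any QNM contributes at the given $\xi$, then $B$ has a finite radius of convergence and (21) diverges for all $t$.

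*Integer $\Delta$.* The ratio of gamma functions in (19) is a polynomial, so $B$ is entire of exponential type. For large $t$, the series (21) converges to the integral in (20). Subtracting its sum from $\psi_n$ leaves exactly the QNM series.

***Sharpness.*** Comparing (15) with (21) gives, for exterior sources,

$$
p_n=-\frac{\Gamma(h-\kappa_n)}{2\,\Gamma(\Delta)\,\Gamma(1-h-\kappa_n)}\iint\xi^{-h}f_n(t,\xi)\,\mathrm dt\,\mathrm d\xi . \tag{22}
$$

For $n\neq0$ the number $\kappa_n$ is not real, so the prefactor is finite and non-zero. These functionals are linearly independent, even on sources supported in an arbitrarily small open subset of the exterior.

Among all sources, including those that cross the horizon, $p\equiv0$ therefore defines a subspace of infinite codimension. Outside this subspace the rates (15) and (16) are attained. In the same way, each amplitude $A_j$ vanishes only on a hyperplane of exterior sources.

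## III. Fermionic Perturbations

We use the left-invariant orthonormal frame on $SL(2,\mathbb R)$ generated by

$$
e_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

This frame is regular on both horizons. The matrices obey $\{e_a,e_b\}=2\,\mathrm{diag}(-1,1,1)_{ab}$, and we take them as the Dirac matrices. This choice fixes the sign of $m$ relative to the sense of rotation.

Left-invariant fields satisfy $\nabla_XY=\frac12[X,Y]$, so the spin connection along $e_a$ is $\frac12e_a$. The Dirac equation with a source $F$ then reads

$$
\left(\mathcal D+\tfrac32-m\right)\Psi=F,\qquad\mathcal D=\begin{pmatrix}X_0&2X_-\\2X_+&-X_0\end{pmatrix}, \tag{23}
$$

where

$$
X_0=a\partial_a+c\partial_c-b\partial_b-d\partial_d,\qquad X_+=a\partial_b+c\partial_d,\qquad X_-=b\partial_a+d\partial_c .
$$

These fields obey $[X_0,X_\pm]=\pm2X_\pm$ and $[X_+,X_-]=X_0$, and $\Box=X_0^2+2X_+X_-+2X_-X_+$. Hence $\mathcal D^2+2\mathcal D=\Box$, and the standard squaring of the Dirac operator gives

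$$
\left(\mathcal D+\tfrac32-m\right)\left(\mathcal D+\tfrac12+m\right)=\Box-\Delta(\Delta-2),\qquad\Delta=1+\left|m-\tfrac12\right|. \tag{24}
$$

We impose on both components the Dirichlet condition for this $\Delta$. For $|m|>1/2$ this is the usual normalizable fall-off. For $|m|<1/2$ it is one of the two AdS-invariant choices.

The left factor in (3) preserves the frame, while the right factor boosts it. A spinor on the black hole therefore satisfies

$$
\Psi_1\circ\gamma=\pm e^{-\lambda}\Psi_1,\qquad\Psi_2\circ\gamma=\pm e^{\lambda}\Psi_2 ,
$$

with a common sign fixed by the spin structure. These are the cases $\varepsilon=-1$ and $\varepsilon=1$ of (4). The condition $|\varepsilon|<\Delta$ holds for every $m\ne1/2$.

Let $\Theta$ be the retarded solution of $P\Theta=F$. By (24), equation (23) is solved by

$$
\Psi_1=\left(m+\tfrac12+X_0\right)\Theta_1+2X_-\Theta_2,\qquad
\Psi_2=2X_+\Theta_1+\left(m+\tfrac12-X_0\right)\Theta_2 . \tag{25}
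$$

The fields $X_0$ and $X_\pm$ preserve smoothness and homogeneity on $\mathcal C$, so $\Psi$ obeys the boundary condition. Moreover, $P\Psi=(\mathcal D+\frac12+m)F$. Each component of $\Psi$ is thus itself the unique retarded solution of a problem (4), and Results 1–3 apply to it.

It remains to check for cancellations. On Laplace transforms $X_0$ acts as multiplication by $2\kappa$, and $X_\pm$ act as radial operators that are polynomial in $s$.

For the tail, take $F_2=0$. Then (25) gives

$$
p_n[\Psi_1]=\left(m+\tfrac12+2\kappa_n\right)p_n[\Theta_1].
$$

The factor is non-zero for $n\ne0$. So (15) and (16) are generically sharp for $\Psi_1$, which has $\varepsilon=-1$ and dominates on the horizon.

For the poles, (18) shows that the tower with $\varepsilon=-1$ is the tower with $\varepsilon=1$ minus its lowest member. At that lowest frequency $\Theta_1$ and $\Psi_1$ are regular. The residue of $\Psi_2$ there is $m+\frac12-\Delta$ times that of $\Theta_2$, and this factor vanishes precisely when $m>1/2$.

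Finally, take $F_1=0$. The $j$-th residue of $\Psi_2$ is then $m+\frac12-\Delta-2j$ times that of $\Theta_2$, and this factor is non-zero in all remaining cases. We conclude as follows.

**Result 4.** *Let $m\ne1/2$ and $\mu=|m-\frac12|$. For either spin structure and every smooth, compactly supported source, the Dirac field is $C^\infty$ across the Cauchy horizon. It is $O(t^{-1-\mu})$ at fixed $r>r_0$, and its $j$-th transverse derivative on the event horizon is $O(U^{j-\mu/2})$. These rates are attained outside a subspace of sources of infinite codimension.*

*For exterior sources, each component of each angular mode has the expansion (20). The frequencies that occur are exactly*

$$
\omega_j=-n-2ir_0\times\begin{cases}\frac12-m+2j,&m<\frac12,\\[2pt]\frac32+m+2j,&m>\frac12,\end{cases}\qquad j=0,1,2,\dots \tag{26}
$$

## IV. Conclusion and Remarks

The extremal BTZ black hole is dissipative, and it rings. Every perturbation considered here decays outside the horizon, so none excites a normal mode, and a generic exterior perturbation excites the whole QNM tower.

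The different conclusion of Ref. [6] can be traced to the boundary conditions. As observed there, the condition at infinity can be met at every frequency. The quantization comes from requiring, in addition, that the solution be ingoing at the horizon. For real $\omega\neq n$ the Wronskian $\Gamma(\Delta)/\Gamma(h-\kappa)$ is non-zero, so the solution that obeys the condition at infinity contains an outgoing wave. It is a scattering state.

The scalar frequencies (18) are the limit $r_-\to r_+$ of the counter-rotating family of the non-extremal hole [15]. In that limit the co-rotating family collapses onto the branch point $\omega=n$, which produces the tail.

Smoothness at the Cauchy horizon has a simple origin. The left factor in (3) is unipotent, so each derivative of the $k$-th image costs only a power of $k$, while the image itself is exponentially small. At exact extremality, the finite differentiability found in Ref. [11] thus becomes infinite. For these linear fields with smooth data, strong cosmic censorship fails at every order of differentiability.

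We have not treated backreaction, Robin boundary conditions, the Dirac mass $m=1/2$, or the second invariant boundary condition for $|m|<1/2$. The expansion (20) is proved only for exterior sources, and we have not determined the earliest time at which it holds.
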